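# Sparsity-Independent Recovery Guarantees for Signal Space Matching Pursuit

Claude

*Autonomous unpublished manuscript*

## Abstract

Signal space matching pursuit (SSMP) recovers a row $K$-sparse matrix of rank $r$ by selecting $L$ indices per iteration. Kim, Wang, Nguyen, and Shim proved that it succeeds in $K-r+\lceil r/L\rceil$ iterations when a restricted isometry property (RIP) constant lies below a threshold of order $\sqrt{\max\{r,L\}/K}$. We show that the decay in $K$ can be removed. For every $L\ge2$, the same conclusion holds under
$$\delta_{L(K-r)+r+1}\le \frac1{40\sqrt r}.$$
For every $L\ge1$ and $\varepsilon\in(0,1]$, SSMP recovers all row $K$-sparse matrices of rank $r$ within $(1+\varepsilon)K$ iterations under
$$\delta_{(2L+1)K}\le\min\left\{\frac{\varepsilon}{200},\ \frac{\sqrt\varepsilon}{10\ln r}\right\}.$$
When $L=1$ and $\varepsilon$ is small, we prove that this condition is optimal in both $\varepsilon$ and $r$, up to an absolute constant. We also enlarge both terms of the original threshold, and obtain the exact threshold for $L=1$ over a wide range of $(K,r)$.

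## I. Introduction

In joint sparse recovery one observes
$$\mathbf Y=\mathbf A\mathbf X,\tag{1}$$
where $\mathbf A\in\mathbb R^{m\times n}$ is known and $\mathbf X\in\mathbb R^{n\times r}$ has rank $r$ and $K$ nonzero rows. The SSMP algorithm [1] searches greedily for these rows, $L$ at a time. It includes rank aware order recursive matching pursuit (RA-ORMP, $L=1$) [2], multiple orthogonal least squares (MOLS, $r=1$), and orthogonal least squares (OLS, $r=L=1$).

Suppose that $\mathbf A$ has unit-norm columns, $r<K$, $L\le\min\{K,m/K\}$, and any $r$ nonzero rows of $\mathbf X$ are linearly independent. The main theorem of [1] guarantees recovery in $K-r+\lceil r/L\rceil$ iterations if
$$\delta_{L(K-r)+r+1}<\max\left\{\frac{\sqrt r}{\sqrt{K+r/4}+\sqrt{r/4}},\ \frac{\sqrt L}{\sqrt K+1.15\sqrt L}\right\}.\tag{2}$$
The guarantees for RA-ORMP [4], OLS [5], and MOLS [6] also decay like $K^{-1/2}$.

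For a single measurement vector, additional iterations or a large $L$ are known to remove this decay. Zhang [7] proved this for orthogonal matching pursuit (OMP), and further results appear in [8]–[10] and [1, Theorem 5]. The extension to general $r$ is posed as a problem in [1, Section VII]. The difficulty is that SSMP uses only the column space of its residual, so the residual energy no longer measures progress.

We obtain the following results.

1. **Same iteration count and RIP order (Theorem 1).** Both terms of (2) can be enlarged. For $L\ge2$, the threshold $1/(40\sqrt r)$ suffices, as does $(r/K)^{1/4}/(15\sqrt{\ln K})$ when $r\ge2$.
2. **A small fraction of extra iterations (Theorem 2).** For all $r$ and $L$, a threshold of order $\min\{\varepsilon,\sqrt\varepsilon/\ln r\}$ gives recovery in $(1+\varepsilon)K$ iterations. No independence assumption on the rows is needed. This answers the question in [1]. It also applies to OMP, for which the best uniform iteration count we know of under a constant RIP is $\lceil2.8K\rceil$ [8].
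3. **Optimality (Theorem 3).** For $L=1$, the order of that threshold cannot be improved. In particular, the factor $\ln r$ is necessary.

We use the following notation.

- $S\subset\Omega=\{1,\dots,n\}$ is the row support of $\mathbf X$. Indices outside $S$ are called *incorrect*.
- The columns $\mathbf a_j$ of $\mathbf A$ have unit norm throughout, and $\mathbf A_J$ collects those indexed by $J$.
- $\mathbf H'$ and $\mathcal R(\mathbf H)$ are the transpose and the column space of $\mathbf H$.
- $\|\cdot\|$ is the Euclidean or spectral norm, and $\|\cdot\|_F$ is the Frobenius norm.
- We read $1/\ln r$ as $+\infty$ when $r=1$.

## II. The SSMP Algorithm

Let $S^k$ be the set selected in the first $k$ iterations, with $S^0=\emptyset$, and put $U^k=S\setminus S^k$. Let $\boldsymbol\Pi_k$ be the orthogonal projection onto $\mathcal R(\mathbf A_{S^k})^\perp$. Let $\mathbf P_k$ be the orthogonal projection onto the residual space $\mathcal V_k=\mathcal R(\boldsymbol\Pi_k\mathbf Y)$. The *score* of an index $j\notin S^k$ is
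$$s_k(j)=\frac{\|\mathbf P_k\mathbf a_j\|^2}{\|\boldsymbol\Pi_k\mathbf a_j\|^2},$$
with $0/0=0$. Iteration $k+1$ adds a set $I^{k+1}$ of $L$ indices with the largest scores [1, Proposition 1]. Ties may be broken arbitrarily. We write
$$\Lambda_k=\sum_{j\in I^{k+1}}s_k(j),$$
and call iteration $k+1$ *idle* if $I^{k+1}\cap S=\emptyset$.

The algorithm stops when $\mathcal V_k=\{0\}$. If $\mathbf A_{S\cup S^k}$ has full column rank, then $\dim\mathcal V_k$ is the rank of the rows of $\mathbf X$ indexed by $U^k$, so stopping is equivalent to $S\subset S^k$. We say that SSMP *recovers* $\mathbf X$ once $S\subset S^k$. The least squares step, which in [1] presupposes that $\mathbf A_{S^k}$ has full column rank, then returns $\mathbf X$.

## III. Exact Recovery in $K-r+\lceil r/L\rceil$ Iterations

### A. Definitions and Lemmas

**Definition 1** (RIP constant [3]). The constant $\delta_s$ is the maximum of $\|\mathbf A_J'\mathbf A_J-\mathbf I\|$ over $|J|\le s$.

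The matrix $\mathbf A'\mathbf A-\mathbf I$ has zero diagonal. Averaging its quadratic form over the $s$-element subsets of a $t$-element set therefore gives
$$\delta_t\le\frac{t-1}{s-1}\,\delta_s,\qquad 2\le s\le t.\tag{3}$$

Parts (i)–(iii) of the first lemma are standard (cf. [1], [4]).

**Lemma 1.** *Let $\|\mathbf A_J'\mathbf A_J-\mathbf I\|\le\delta<1$ and $S\cup S^k\subset J$.*

*(i) For $D\subset J\setminus S^k$, the Gram matrix of $\boldsymbol\Pi_k\mathbf A_D$ has its eigenvalues in $[1-\delta,1+\delta]$.*

*(ii) For $j\in J\setminus S^k$,*
$$(1-\delta^2)s_k(j)\le\|\mathbf P_k\mathbf a_j\|^2\le s_k(j).\tag{4}$$
*If $j$ is also incorrect, then $s_k(j)\le\delta^2$.*

*(iii) Every unit vector $\mathbf v\in\mathcal V_k$ satisfies $\|\mathbf A_{U^k}'\mathbf v\|^2\ge1-\delta$. Hence $\sum_{j\in U^k}s_k(j)\ge(1-\delta)\dim\mathcal V_k$.*

*(iv) There are vectors $\mathbf g_j$, $j\in J$, not depending on $k$, such that $\mathbf P_k\mathbf a_j=\mathbf P_k\mathbf g_j$ for $j\in J\setminus(S\cup S^k)$ and, for every matrix $\mathbf M$,*
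$$\sum_{j\in J}\|\mathbf M\mathbf g_j\|^2\le\frac{\delta^2}{1-\delta}\|\mathbf M\|_F^2.\tag{5}$$

*Proof.* See Appendix A. ∎

The remaining lemmas concern a whole run. Suppose that SSMP performs at least $T\ge1$ iterations, and that $J=S\cup S^T$ satisfies $\|\mathbf A_J'\mathbf A_J-\mathbf I\|\le\delta<1$. For the analysis, we continue the sets $S^k$ beyond time $T$ by adding the elements of $U^T$ one at a time. This ends at time
$$T^*=T+|U^T|,$$
when $\mathbf P_{T^*}=\mathbf 0$. For $0\le a\le b\le T^*$, define
$$\tau(a,b)=\|(\mathbf I-\boldsymbol\Pi_b)\mathbf P_a\|_F^2 .$$
This is the squared subspace distance, in the sense of [1], between $\mathcal V_a$ and $\mathcal V_b$. Note that $\tau(a,a)=0$ and $\tau(a,T^*)=\dim\mathcal V_a\le r$.

**Lemma 2.** *Let $0\le a\le b\le T^*$.*

*(i) If $a\le k\le l\le b$, then $\tau(k,l)\le\tau(a,b)$.*

*(ii) $\|\mathbf P_a-\mathbf P_b\|_F^2\le2\tau(a,b)$.*

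*(iii) If $a<T$, then $\tau(a,a+1)\ge(1-\delta)\Lambda_a$ and*
$$(1-\delta)\tau(a,b)\le\sum_{j\in S^b\setminus S^a}\|\mathbf P_a\mathbf a_j\|^2\le(b-a)\Lambda_a.\tag{6}$$

*Proof.* See Appendix B. ∎

Taking $b=T^*$ in (6) shows that $\Lambda_a>0$ for $a<T$.

**Definition 2** (Stretch). Fix $\eta\in(0,1)$ and $a<T$. The *stretch* starting at $a$ ends at the least $b>a$ for which one of the following holds:

- (E1) $b=T$;
- (E2) $\tau(a,b)>\eta$;
- (E3) $b<T$ and $\Lambda_b<(1-\eta)\Lambda_a$.

Within a stretch, the second inequality in (6) can almost be reversed.

**Lemma 3.** *Let $\kappa=(1-\eta)^2(1-\delta)^2$. A stretch from $a$ to $b$ satisfies*
$$\kappa\,(b-a)\le\frac1{\Lambda_a}\sum_{j\in S^b\setminus S^a}\|\mathbf P_a\mathbf a_j\|^2.\tag{7}$$

*Proof.* See Appendix B. ∎

The next lemma bounds the total contribution of incorrect indices over many different times. Its proof adapts the chaining argument of the Rademacher–Menshov theorem [11]. We measure scales by $\tau$ instead of by elapsed time, which allows the number of scales to be independent of $K$.

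**Lemma 4.** *Let $\mathcal A\subset\{0,\dots,T-1\}$, and let $W_a\subset J\setminus(S\cup S^a)$, $a\in\mathcal A$, be pairwise disjoint. Suppose that $d\in(0,1]$ satisfies*
$$d\sum_{a\in\mathcal A}\frac1{\Lambda_a}\le\frac{T^*}{1-\delta}.\tag{8}$$
*Then*
$$\sum_{a\in\mathcal A}\frac1{\Lambda_a}\sum_{j\in W_a}\|\mathbf P_a\mathbf a_j\|^2\le\frac{\delta^2}{(1-\delta)^2}\Big(\sqrt2+8\Big\lceil\log_8\frac rd\Big\rceil\Big)^2\,T^*.\tag{9}$$

*Proof.* See Appendix C. ∎

### B. Performance Guarantees

In this subsection, $r<K$ and any $r$ nonzero rows of $\mathbf X$ are linearly independent. Write $\bar\delta=\delta_{L(K-r)+r+1}$, and let
$$\alpha(K,r)=\frac{2r}{r-1+\sqrt{(r-1)^2+4Kr}}$$
be the positive root of $Kx^2+(r-1)x=r$. We consider four conditions:

- **(C1)** $K\ge5$ and $\bar\delta<\alpha(K,r)$;
- **(C2)** $\bar\delta<\sqrt{L/(K+2L-1)}$;
- **(C3)** $L\ge2$ and $\bar\delta\le\dfrac1{40\sqrt r}$;
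- **(C4)** $L\ge2$, $r\ge2$, and $\bar\delta\le\dfrac{(r/K)^{1/4}}{15\sqrt{\ln K}}$.

The first two are handled one iteration at a time, as in [1].

**Proposition 1.** *Under (C1) or (C2), $|U^k|\le r$ for some $k\le K-r$.*

*Proof.* We show by induction that $|S\cap S^k|\ge k$ at every time $k\le K-r$ that the algorithm reaches. It suffices to rule out an idle iteration $k+1$ when $|S\cap S^k|=k<K-r$.

Suppose that such an iteration occurs. Then $|S\cup S^{k+1}|\le L(K-r)+r+1$, so Lemma 1 applies with $\delta=\bar\delta$. Put $U=U^k$ and $W=I^{k+1}$. Since $|U|>r$, we have $\dim\mathcal V_k=r$. Let $q$ be the smallest score in $W$, attained at $w$. All scores in $U$ are at most $q$, and Lemma 1 gives $0<q\le\delta^2$.

**• Under (C1):** We extend a test vector argument used for OLS in [5]. Let $\mathbf B$ have columns $\mathbf b_j=\boldsymbol\Pi_k\mathbf a_j/\|\boldsymbol\Pi_k\mathbf a_j\|$ for $j\in U\cup W$. Write the unit vector $\mathbf v=\mathbf P_k\mathbf b_w/\sqrt q$ as $\mathbf B_U\mathbf z$. Normalization preserves the lower bound in Lemma 1(i), so for every real $t$,
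$$1-2t\sqrt q+t^2=\|\mathbf v-t\mathbf b_w\|^2\ge(1-\delta)(\|\mathbf z\|^2+t^2).$$
The choice $t=\sqrt q/\delta$ gives $(1-\delta)\|\mathbf z\|^2\le1-q/\delta$. Since $\langle\mathbf z,\mathbf B_U'\mathbf v\rangle=1$, we obtain
$$\|\mathbf B_U'\mathbf v\|^2\ge\frac{(1-\delta)\delta}{\delta-q}.$$
Complete $\mathbf v$ to an orthonormal basis of $\mathcal V_k$, and apply Lemma 1(iii) to the other $r-1$ vectors. This yields
$$K\ge\frac1q\sum_{j\in U}s_k(j)\ge(1-\delta)\Big(\frac rq+\frac1{\delta-q}\Big).\tag{10}$$

The right side decreases in $q$ for $q\le\delta\sqrt r/(1+\sqrt r)$. Since $K\ge5$ and $r<K$, we have $K\ge\sqrt r+2+1/\sqrt r$, which is equivalent to $\alpha(K,r)\le\sqrt r/(1+\sqrt r)$. We may therefore replace $q$ by $\delta^2$ on the right of (10). The result is $K\delta^2+(r-1)\delta\ge r$, contradicting (C1).

**• Under (C2):** Let $\mathbf H$ be the Gram matrix of $\boldsymbol\Pi_k\mathbf A_{U\cup W}$. Write a nonzero $\mathbf v\in\mathcal V_k$ as $\boldsymbol\Pi_k\mathbf A_{U\cup W}\mathbf z$ with $\mathbf z$ supported on $U$. Since $\|\mathbf H\mathbf z-\mathbf z\|\le\delta\|\mathbf z\|$, the angle between $\mathbf z$ and $\mathbf H\mathbf z=\mathbf A_{U\cup W}'\mathbf v$ has sine at most $\delta$. Hence
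$$(1-\delta^2)\|\mathbf A_W'\mathbf v\|^2\le\delta^2\|\mathbf A_U'\mathbf v\|^2.$$
Sum this over an orthonormal basis of $\mathcal V_k$. For $k=0$ we get $(1-\delta^2)Lq\le\delta^2Kq$. For $k\ge1$, (4) gives $(1-\delta^2)^2Lq\le\delta^2(K-1)q$. Each inequality implies $\delta^2\ge L/(K+2L-1)$, contradicting (C2). ∎

Under (C3) and (C4), idle iterations may occur. We show that they are offset by iterations that select several support indices.

**Proposition 2.** *Under (C3) or (C4), $|U^k|\le r$ for some $k\le K-r$.*

*Proof.* Let $T=K-r$. Since $L\ge2$, (3) gives $\delta_{K+LT}\le\frac32\bar\delta$. Lemmas 1–4 therefore apply with
$$\delta=\frac1{25\sqrt r}\ \text{ under (C3)},\qquad \delta=\frac{(r/K)^{1/4}}{10\sqrt{\ln K}}\ \text{ under (C4)}.$$
Suppose that the conclusion fails. Then SSMP performs $T$ iterations, and $|U^k|>r$ and $\dim\mathcal V_k=r$ for all $k\le T$.

**• Under (C3):** Let $a_0$ be the largest $k\le T$ with $|S\cap S^k|\ge k$. Then $a_0<T$, and
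$$|S\cap(S^b\setminus S^{a_0})|<b-a_0\qquad(a_0<b\le T).\tag{11}$$
In particular, iteration $a_0+1$ is idle. By (4) and Lemma 1(iv),
$$\Lambda_{a_0}\le\omega:=\frac{\delta^2r}{(1-\delta)(1-\delta^2)}.$$

Take $\eta=1/5$ and form consecutive stretches with endpoints $a_0<a_1<\dots<a_{h+1}$, stopping at the first stretch that satisfies (E1) or (E2). Let $t=a_{h+1}-a_0$.

If (E2) holds, (6) gives $1/\Lambda_{a_h}\le5t/(1-\delta)$. If (E1) holds, then $T^*-a_h\le t+K-a_0=2t+r$ and $\tau(a_h,T^*)=r$, so (6) gives the same bound. All earlier stretches end by (E3). Consequently,
$$\Lambda_{a_i}\le\omega\quad(0\le i\le h),\qquad\sum_{i=0}^h\frac1{\Lambda_{a_i}}\le\frac5{\Lambda_{a_h}}\le\frac{25t}{1-\delta}.\tag{12}$$

Suppose that stretch $i$ selects $\nu_i$ support indices. These contribute at most $\lceil\nu_i/L\rceil\le1+\nu_i/2$ to the right side of (7). By Lemma 1(iv), the incorrect indices contribute at most $\omega/\Lambda_{a_i}$. Since $1\le\omega/\Lambda_{a_i}$,
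$$\kappa(a_{i+1}-a_i)\le\frac{\nu_i}2+\frac{2\omega}{\Lambda_{a_i}}.$$
Sum over $i$, use (11) and (12), and divide by $t$:
$$\kappa\le\frac12+\frac{50\,\delta^2r}{(1-\delta)^2(1-\delta^2)}<0.587.$$
But $\kappa\ge(0.8\cdot0.96)^2>0.589$, a contradiction.

**• Under (C4):** Here $K\ge3$ and $\delta\le0.1$. Let $N$ be the number of idle iterations among the first $T$.

*Lower bound of $N$.* Put $u_0=\lfloor0.4r/\delta^2\rfloor$. If $|U^k|\le u_0$, then iteration $k+1$ selects at least two support indices. Otherwise it would select an incorrect index, and the second largest score in $U^k$ would be at most $\delta^2$. Lemma 1(iii) would then give
$$0.9r\le1+(u_0-1)\delta^2<1+0.4r,$$
which is false for $r\ge2$.

Some iteration is idle, so $K>u_0$. Every iteration that is not idle lowers $|U^k|-\frac12\min\{|U^k|,u_0\}$ by at least one. Thus $T-N\le K-u_0/2$, and
$$N\ge\frac{u_0}2-r\ge\frac{0.18\,r}{\delta^2}.$$

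*Upper bound of $N$.* Let $\mathcal A$ consist of the times $a<T$ for which iteration $a+1$ is idle, and put $W_a=I^{a+1}$. By (6), $1/\Lambda_a\le T^*/(1-\delta)$, so (8) holds with $d=1/K$. By (4), the left side of (9) is at least $(1-\delta^2)N$. Moreover, $T^*\le2K$ and $\sqrt2+8\lceil\log_8(rK)\rceil\le16.3\ln K$. Hence
$$N\le700\,\delta^2K\ln^2K=\frac{0.07\,r}{\delta^2},$$
which contradicts the lower bound. ∎

The two propositions give our first main result.

**Theorem 1.** *Consider (1), where $\mathbf A$ has unit-norm columns, $r<K$, and any $r$ nonzero rows of $\mathbf X$ are linearly independent. If any one of (C1)–(C4) holds, then SSMP recovers $\mathbf X$ in at most $K-r+\lceil r/L\rceil$ iterations.*

*Proof.* Choose $k\le K-r$ with $|U^k|\le r$. We finish as in [1, Proposition 3]. The rows indexed by $U^k$ are independent, so $\mathcal V_k=\mathcal R(\boldsymbol\Pi_k\mathbf A_{U^k})$ and every index in $U^k$ has score $1$. Since $|S\cup S^k|+1\le L(K-r)+r+1$, Lemma 1(ii) shows that every incorrect index has score less than $1$.

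The next iteration therefore selects $\min\{L,|U^k|\}$ support indices. Unless it completes the support, it leaves $S\cup S^k$ unchanged, and the argument repeats. At most $\lceil r/L\rceil$ such iterations are needed. ∎

**Remark 1** (Sharpness of (C1)). Let $L=1$ and $K\ge\max\{5,2r-1\}$, with $K$ even or $r$ odd. Then $\alpha(K,r)$ cannot be replaced by a larger number.

To see this, fix $\delta\in(\alpha(K,r),1)$ and let $\mathbf u=\mathbf 1/\sqrt K$. Choose $r-1$ nonzero frequencies modulo $K$ that are closed under negation, and let $\mathbf F$ be the real circulant projection onto them. Take
$$\mathbf A'\mathbf A=\begin{bmatrix}\mathbf I-\delta\mathbf F+\frac{\delta(r-1)}{K-r}(\mathbf I-\mathbf F-\mathbf u\mathbf u')&\delta\mathbf u\\ \delta\mathbf u'&1\end{bmatrix}.$$
This matrix has unit diagonal, and $\delta_{K+1}=\delta$. Let $\mathbf X$ be supported on the first $K$ rows, with column space $\mathcal R(\mathbf F+\mathbf u\mathbf u')$.

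Each support index initially has score $(r-(r-1)\delta)/K$. This is strictly less than the score $\delta^2$ of the incorrect index. The inequality survives a small perturbation that makes any $r$ nonzero rows independent. The first iteration is thus idle, and $K$ iterations do not suffice.

### C. Connection With Earlier Results

The first term of (2) is the positive root of $Kx^2+rx=r$, so it is smaller than $\alpha(K,r)$. The second term is smaller than the bound in (C2) whenever $L\le K$. Theorem 1 therefore strictly weakens (2) for all $K\ge5$. For $r=1$, (C1) reduces to the optimal OLS condition $\delta_{K+1}<1/\sqrt K$ of [5], and (C2) reduces to the MOLS condition of [6].

Conditions (C3) and (C4) change the order of the threshold. Taking their geometric mean with weights $\frac13$ and $\frac23$ shows that
$$\bar\delta\le\frac{1}{21\,(K\ln^2K)^{1/6}}$$
suffices for all $L\ge2$ and $2\le r<K$.

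**Table I. Thresholds for recovery in $K-r+\lceil r/L\rceil$ iterations**

| Regime | Earlier threshold | Theorem 1 |
|---|---|---|
| $L=1$, $r\ge2$ | root of $Kx^2+rx=r$ [1], [4] | root of $Kx^2+(r-1)x=r$ |
| $2\le L\le7$, $r=1$ | order $K^{-1/2}$ [1], [6] | $1/40$ |
| $L,r\ge2$ fixed | order $K^{-1/2}$ [1] | $1/(40\sqrt r)$ |
| $2\le L\le r$ | order $(r/K)^{1/2}$ [1] | order $(r/K)^{1/4}/\sqrt{\ln K}$ |

The constants in (C3) and (C4) are small, so these gains concern large $K$. For example, (C3) is weaker than (2) once $K\ge1600\,r\max\{r,L\}$. For $r=1$ and $L\ge8$, [1, Theorem 5] already gives a larger constant. Xu [10] proved a result of the same kind for multi-index OMP with $L=12$.

## IV. SSMP Running $(1+\varepsilon)K$ Iterations

By Remark 1, the threshold for $L=1$ must decay with $K$ if only $K$ iterations are allowed. We now show that any fixed fraction of extra iterations removes this decay, leaving only a logarithmic dependence on $r$.

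### A. Main Results

**Theorem 2.** *Let $L\ge1$ and $0<\varepsilon\le1$. Suppose that $\mathbf A$ has unit-norm columns and*
$$\delta_{(2L+1)K}\le\min\left\{\frac\varepsilon{200},\ \frac{\sqrt\varepsilon}{10\ln r}\right\}.\tag{13}$$
*Then, for every row $K$-sparse $\mathbf X$ of rank $r$, SSMP has at most $\varepsilon K$ idle iterations. In particular, it recovers $\mathbf X$ in at most $(1+\varepsilon)K$ iterations.*

**Theorem 3.** *Let $L=1$, $r\ge1$, and $0<\varepsilon\le10^{-8}$. There exist $K$, a row $K$-sparse $\mathbf X$ of rank $r$, and a matrix $\mathbf A$ with unit-norm columns and*
$$\|\mathbf A'\mathbf A-\mathbf I\|\le\min\left\{10^6\varepsilon,\ \frac{150\sqrt\varepsilon}{\ln r}\right\}$$
*for which SSMP needs more than $(1+\varepsilon)K$ iterations, however ties are broken.*

For fixed $L$ and $\varepsilon$, a column-normalized Gaussian matrix satisfies (13) with high probability once $m$ is of order $K\ln^2(2r)\ln(en/K)$ [13]. The same estimate applied to (2) requires $m$ of order $(K^2/r)\ln(en/K)$.

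**Remark 2** (OMP). The proof of Theorem 2 uses the formula for the scores only through (4). It therefore applies to the unnormalized scores $\|\mathbf P_k\mathbf a_j\|^2$, and in particular to OMP. With unit-norm columns, OMP and OLS recover every $K$-sparse vector in $(1+\varepsilon)K$ iterations if $\delta_{3K}\le\varepsilon/200$.

Wang and Shim [8] obtained $\lceil2.8K\rceil$ iterations for OMP under $\delta_{\lceil3.8K\rceil}\le2\cdot10^{-5}$. Livshitz and Temlyakov [9] reached $\lceil(1+\varepsilon)K\rceil$ iterations for random signals, and for signals whose nonzero entries have comparable sizes. Lemma 3 can be viewed as a local version of their energy comparison.

### B. Proof of Theorem 2

Let $\delta$ be the right side of (13). Let $T$ be the smaller of $2K$ and the stopping time, and let $N$ count the idle iterations among the first $T$. Then $|S\cup S^T|\le(2L+1)K$, so Lemmas 1–4 apply. Since $|U^T|\le K-(T-N)$,
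$$T\le T^*\le K+N.\tag{14}$$

Take $\eta=\delta$ and divide the run into consecutive stretches with endpoints $0=a_0<\dots<a_{h+1}=T$. Let $W_{a_i}$ be the set selected in the idle iterations of stretch $i$, and put
$$Z=\sum_{i=0}^h\frac1{\Lambda_{a_i}}\sum_{j\in W_{a_i}}\|\mathbf P_{a_i}\mathbf a_j\|^2.$$

**• Lower bound of $Z$:** The $L$ indices of any one iteration contribute at most $1$ to the right side of (7). Using this for the iterations that are not idle, and summing over stretches, gives $(1-\delta)^4T\le T-N+Z$. Hence
$$N\le4\delta T+Z.\tag{15}$$

**• Upper bound of $Z$:** A stretch with $i<h$ ends by (E2) or (E3). Using (6) in the first case, we have in both cases
$$\frac1{\Lambda_{a_i}}\le\frac{1-\delta}{\Lambda_{a_{i+1}}}+\frac{a_{i+1}-a_i}{\delta(1-\delta)}.$$
For the last stretch, $\tau(a_h,T^*)\ge1>\delta$, so $1/\Lambda_{a_h}\le(T^*-a_h)/(\delta(1-\delta))$. Adding these inequalities gives
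$$\delta\sum_{i=0}^h\frac1{\Lambda_{a_i}}\le\frac{T^*}{\delta(1-\delta)}.$$
This is (8) with $d=\delta^2$. Since $\delta\le1/200$,
$$\frac{\sqrt2+8\lceil\log_8(r/\delta^2)\rceil}{1-\delta}\le4\ln r+10\ln\frac1\delta .$$
By (13), $\delta\ln r\le0.1\sqrt\varepsilon$. Since $\sqrt x\ln(1/x)$ increases on $(0,1/200]$, we also have $\delta\ln(1/\delta)\le\sqrt\varepsilon\,(\ln200)/200\le0.027\sqrt\varepsilon$. Lemma 4 now gives
$$Z\le0.67^2\,\varepsilon\,T^*\le0.45\,\varepsilon\,T^*.\tag{16}$$

**• Combining the bounds:** From (14)–(16) we obtain $N\le\frac\varepsilon2(K+N)$, so $N\le\varepsilon K$. If the support were incomplete at time $T$, then $T=2K$ and $N\ge K+1$, which is impossible. Thus $S\subset S^T$ and $T\le K+N\le(1+\varepsilon)K$. ∎

### C. Proof of Theorem 3

We couple the incorrect columns to the support through the Hilbert kernel $1/(s-t+\frac12)$. This kernel has bounded operator norm, while its one-sided sums grow logarithmically. The same property underlies the classical lower bounds for orthogonal series [11] and for triangular truncation [12]. The main task is to force SSMP to select the support in an order that exposes the one-sided sums.

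*1) Construction.* Put $B=\lceil1/(4\varepsilon)\rceil$ and $\mu^2=512/B$. Then $\mu^2\le2048\varepsilon$ and $\mu<1/200$. The remaining parameters are an integer $p\ge1$, an even integer $M\ge32$, and $\zeta\in\{0,100\mu^2\}$. Let
$$H=\sum_{l=0}^{M-1}\frac1{l+1/2}\ge\ln(2M+1).$$

The support indices are the triples $(c,s,i)$ with $1\le c\le p$, $1\le s\le M$, and $1\le i\le B$. We call $c$ the *copy* and $s$ the *round*. The incorrect indices are the pairs $(c,t)$ with $1\le c\le p$ and $1\le t\le M$. Define a symmetric matrix $\mathbf E$ by
$$E_{(c,s,i),(c,t)}=\frac{\mu}{H\sqrt B\,(s-t+\frac12)},\qquad E_{(c,s,i),(c,s',i')}=-\frac\zeta B,$$
where the second formula applies when $|s-s'|\le1$ and $(s,i)\ne(s',i')$. All other entries are zero.

The Toeplitz operator with entries $1/(s-t+\frac12)$ has a symbol of constant modulus $\pi$. Therefore
$$\|\mathbf E\|\le\delta:=\pi\mu/H+3\zeta.$$
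Both parameter choices below give $\delta\le0.01$. Let $\mathbf A=(\mathbf I+\mathbf E)^{1/2}$, which has unit-norm columns.

*2) Residual correlations.* Let $\|\mathbf z\|_*$ be the maximum of $|z_j|$ over support indices and of $|z_j|/\sqrt B$ over incorrect indices. Summing absolute values along rows shows that every submatrix of $\mathbf E$ has induced norm at most $2\mu+3\zeta\le3.5\mu$.

Let $\mathbf x$ be supported on $S$, and let $\tilde{\mathbf x}$ be its restriction to $U^k$, extended by zero. Suppose that $\|\tilde{\mathbf x}\|_\infty\le1$. Put $Q=S^k$ and $C=\Omega\setminus Q$. The correlation vector $\mathbf y=\mathbf A'\boldsymbol\Pi_k\mathbf A\mathbf x$ satisfies
$$\mathbf y_C=\big(\mathbf I+\mathbf E_{CC}-\mathbf E_{CQ}(\mathbf I+\mathbf E_{QQ})^{-1}\mathbf E_{QC}\big)\tilde{\mathbf x}_C.$$
The Neumann series gives
$$\|(\mathbf y-\tilde{\mathbf x}-\mathbf E\tilde{\mathbf x})_C\|_*\le\frac{(3.5\mu)^2}{1-3.5\mu}\le12.5\mu^2.\tag{17}$$

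*3) Reduction to two properties.* For $t\le M/2$, say that the algorithm is *in round $t$* if $U^k$ consists of a nonempty subset $D$ of round $t$ together with all later rounds. Any incorrect indices may already have been selected. We will choose $\mathbf X$ so that in every such state:

- (P1) each index of $D$ has a strictly larger score than each support index of a later round;
- (P2) if $D$ is all of round $t$, every support score is at most $64/(MB)=\mu^2/(8M)$.

For each $c$, the matrix $\mathbf X$ will have a column $\mathbf x^c$ that is supported on copy $c$, has entries in $[0,1]$, and equals $1$ on rounds $1,\dots,M-1$.

Suppose that $D$ is all of round $t$ and that $(c,t)$ is unselected. Then
$$(\mathbf E\tilde{\mathbf x}^c)_{(c,t)}\ge\frac{\mu\sqrt B}H\sum_{l=0}^{M/2-1}\frac1{l+1/2}\ge\frac{\mu\sqrt B}2.$$
By (17), the correlation at $(c,t)$ is at least $7\mu\sqrt B/16$. Since $\|\boldsymbol\Pi_k\mathbf A\mathbf x^c\|^2\le1.01MB$, the score of $(c,t)$ exceeds $\mu^2/(8M)$.

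By (P1), the algorithm passes through rounds $1,\dots,M/2$ in order. By (P2), it selects every $(c,t)$ before the first support index of round $t$. It therefore has at least $pM/2$ idle iterations.

*4) The bound $150\sqrt\varepsilon/\ln r$ for $r\ge2$.* Take $p=r-1$, $M=32p$, and $\zeta=0$. Then $K=pMB$, and $\delta=\pi\mu/H$ is at most both $0.01$ and $150\sqrt\varepsilon/\ln r$. Let $\mathbf x^c$ be the indicator of the support indices in copy $c$. Add a column $\mathbf x^0$ equal to $(15K)^{-s}$ on round $s$. These $r$ columns are independent.

In round $t$, rescale $\mathbf x^0$ so that $\tilde{\mathbf x}^0=\mathbf 1_D+\boldsymbol\xi$, where $\boldsymbol\xi$ is supported on later rounds and $\|\boldsymbol\xi\|\le1/15$. Rescaling does not change the scores.

The vectors $\tilde{\mathbf x}^c$ with $c\ge1$ are orthogonal, and $\|\tilde{\mathbf x}^c\|^2\ge16pB\ge16|D|$. Each copy contains at most $B$ elements of $D$, so the projection of $\mathbf 1_D$ onto their span has squared norm at most $|D|/16$. The cosine of the angle between $\tilde{\mathbf x}^0$ and this span is thus at most $\frac14+\frac1{15}<\frac13$. It follows that the Gram matrix of $\tilde{\mathbf x}^0,\dots,\tilde{\mathbf x}^p$ dominates $\frac23$ of its diagonal.

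Let $\mathbf y^c$ be the correlation vector of $\mathbf x^c$. For $c\ge1$, it vanishes outside copy $c$. By Lemma 1, an unselected support index $j$ in copy $c$ satisfies
$$\frac{(y_j^0)^2}{1.03\,|D|}\le s_k(j)\le\frac{1.6}{|D|}\Big((y_j^0)^2+\frac{(y^c_j)^2}{16}\Big).$$
Since $\zeta=0$, (17) shows that $y_j^0$ and $y_j^c$ lie within $0.001$ of $\tilde x_j^0$ and $1$, respectively. Scores in $D$ therefore lie in $[0.9/|D|,\,2/|D|]$, while scores in later rounds are below $0.2/|D|$. This proves (P1). It also proves (P2), because $2/(pB)=64/(MB)$.

The number of idle iterations is at least $pM/2=K/(2B)>\varepsilon K$.

*5) The bound $10^6\varepsilon$.* Take $p=1$ and $\zeta=100\mu^2<1/400$. Choose an even $M\ge\max\{32,r\}$ so large that $\pi\mu/H\le\zeta$. Then $\delta\le4\zeta\le10^6\varepsilon$. Use the single column $\mathbf x$ that equals $1$ on rounds $1,\dots,M-1$ and $\frac12$ on round $M$.

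In round $t$, the entries of $\tilde{\mathbf x}+\mathbf E\tilde{\mathbf x}$ on $U^k$ all exceed $0.4$. They are

- $1-\zeta(|D|+B-1)/B$ on $D$;
- $1-\zeta(|D|+2B-1)/B$ on round $t+1$;
- at most $1-\zeta(\frac52B-1)/B$ on all later rounds.

The error in (17) is at most $\zeta/8$. For $j\in D$ and $j'$ in a later round, we therefore have $y_j\le1$ and $0<y_{j'}\le y_j-\zeta/4$. Since $\delta^2\le16\zeta^2<\zeta/4$,
$$\frac{y_{j'}}{\|\boldsymbol\Pi_k\mathbf a_{j'}\|}\le\frac{y_{j'}}{\sqrt{1-\delta^2}}\le y_{j'}+\delta^2<y_j\le\frac{y_j}{\|\boldsymbol\Pi_k\mathbf a_j\|}.$$
This proves (P1). If $D$ is a whole round, then $\|\tilde{\mathbf x}\|^2\ge MB/2$, so every support score is at most $3/(MB)$. This proves (P2).

To obtain rank $r$, replace $\mathbf A$ and $\mathbf x$ by their direct sums with $\mathbf I_{r-1}$. The scores of the original indices are unchanged. Now $K=MB+r-1\le M(B+1)$, and there are at least $M/2>\varepsilon K$ idle iterations.

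In both constructions the total number of iterations exceeds $(1+\varepsilon)K$. Choosing the one with the smaller bound proves the theorem. ∎

## V. Conclusion and Discussion

The $K^{-1/2}$ requirement in the SSMP guarantee disappears if the algorithm selects two or more indices per iteration, or if it runs $\varepsilon K$ extra iterations. In the second setting, for $L=1$ and small $\varepsilon$, the best threshold independent of $K$ has order $\min\{\varepsilon,\sqrt\varepsilon/\ln r\}$.

Several questions remain. We have not shown that (C3) or (C4) is optimal, and the constants in Theorems 2 and 3 are far apart. Theorem 3 does not decide whether a threshold independent of $r$ suffices when a large constant multiple of $K$ iterations is allowed. Finally, all of our results concern noiseless measurements.

## Appendix A: Proof of Lemma 1

(i) The Gram matrix in question is a Schur complement. Its inverse is a principal submatrix of $(\mathbf A_{S^k\cup D}'\mathbf A_{S^k\cup D})^{-1}$, and the claim follows.

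(ii) Let $\boldsymbol\Gamma=\mathbf A_J'\mathbf A_J$. Since $\lambda(2-\lambda)\ge1-\delta^2$ on $[1-\delta,1+\delta]$, we have $\boldsymbol\Gamma^{-1}\preceq(2\mathbf I-\boldsymbol\Gamma)/(1-\delta^2)$. The squared distance from $\mathbf a_j$ to the span of the other columns of $\mathbf A_J$ is therefore
$$1/(\boldsymbol\Gamma^{-1})_{jj}\ge1-\delta^2.$$
Hence $1-\delta^2\le\|\boldsymbol\Pi_k\mathbf a_j\|^2\le1$, which gives (4). If $j\notin S$, that span contains both $\mathcal R(\mathbf A_{S^k})$ and $\mathcal V_k$. Then $\|\boldsymbol\Pi_k\mathbf a_j\|^2-\|\mathbf P_k\mathbf a_j\|^2\ge1-\delta^2$, so $s_k(j)\le\delta^2$.

(iii) This follows from (i), because $\mathcal V_k\subset\mathcal R(\boldsymbol\Pi_k\mathbf A_{U^k})$.

(iv) Let the $\mathbf g_j$ be the columns of $\mathbf G=\mathbf A_J(\mathbf I-\boldsymbol\Gamma^{-1})$. The vector $\mathbf a_j-\mathbf g_j$ is orthogonal to every $\mathbf a_i$ with $i\in J\setminus\{j\}$. It is therefore orthogonal to $\mathcal V_k$ when $j\notin S\cup S^k$. The eigenvalues of $\mathbf G'\mathbf G$ are $(\lambda-1)^2/\lambda$, where $\lambda$ ranges over the eigenvalues of $\boldsymbol\Gamma$. Thus $\|\mathbf G\|^2\le\delta^2/(1-\delta)$, which gives (5). ∎

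## Appendix B: Proofs of Lemmas 2 and 3

For $a\le k$ we have $\mathcal V_k=\boldsymbol\Pi_k\mathcal V_a$. By the singular value decomposition, $\mathcal V_a$ has an orthonormal basis $\{\mathbf q_i\}$ whose images $\boldsymbol\Pi_k\mathbf q_i$ are mutually orthogonal. After normalization, the nonzero images form an orthonormal basis of $\mathcal V_k$. Hence, for $l\ge k$,
$$\tau(k,l)=\sum_{i:\,\boldsymbol\Pi_k\mathbf q_i\ne0}\Big(1-\frac{\|\boldsymbol\Pi_l\mathbf q_i\|^2}{\|\boldsymbol\Pi_k\mathbf q_i\|^2}\Big),\qquad\tau(a,l)=\sum_i\big(1-\|\boldsymbol\Pi_l\mathbf q_i\|^2\big).\tag{18}$$

### A. Proof of Lemma 2

(i) Comparing the sums in (18) term by term gives $\tau(k,l)\le\tau(a,l)$. The latter is nondecreasing in $l$.

(ii) Since $\mathbf P_b\mathbf P_a=\boldsymbol\Pi_b\mathbf P_a$ and $\dim\mathcal V_b\le\dim\mathcal V_a$,
$$\|\mathbf P_a-\mathbf P_b\|_F^2=\dim\mathcal V_a+\dim\mathcal V_b-2\|\boldsymbol\Pi_b\mathbf P_a\|_F^2\le2\tau(a,b).$$

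(iii) Let $D=S^b\setminus S^a$. For $\mathbf v\in\mathcal V_a$, the vector $(\mathbf I-\boldsymbol\Pi_b)\mathbf v$ is the projection of $\mathbf v$ onto $\mathcal R(\boldsymbol\Pi_a\mathbf A_D)$. Applying Lemma 1(i) and summing over an orthonormal basis of $\mathcal V_a$ gives
$$(1-\delta)\tau(a,b)\le\sum_{j\in D}\|\mathbf P_a\mathbf a_j\|^2\le(1+\delta)\tau(a,b).$$
The set $D$ is a union of $b-a$ sets of size at most $L$, each with total score at most $\Lambda_a$ at time $a$. With (4), this proves (6). For $b=a+1$, (4) shows that the middle sum is at least $(1-\delta^2)\Lambda_a$. Hence $\tau(a,a+1)\ge(1-\delta)\Lambda_a$. ∎

### B. Proof of Lemma 3

For $a\le k<b$, we have $\tau(a,k)\le\eta$ and $\Lambda_k\ge(1-\eta)\Lambda_a$. The first bound gives $\|\boldsymbol\Pi_k\mathbf q_i\|^2\ge1-\eta$ for all $i$. By (18) and Lemma 2(iii),
$$\tau(a,k+1)-\tau(a,k)\ge(1-\eta)\,\tau(k,k+1)\ge(1-\eta)^2(1-\delta)\Lambda_a.$$
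Sum over $k$ and apply the first inequality in (6). ∎

## Appendix C: Proof of Lemma 4

For a family of matrices $(\mathbf M_a)_{a\in\mathcal A}$, define the seminorm $[\,\cdot\,]$ by
$$[\mathbf M_a]^2=\sum_{a\in\mathcal A}\frac1{\Lambda_a}\sum_{j\in W_a}\|\mathbf M_a\mathbf g_j\|^2.$$
By Lemma 1(iv), the left side of (9) equals $[\mathbf P_a]^2$. Put
$$\beta=\frac{\delta\sqrt{T^*}}{1-\delta},\qquad\ell=\Big\lceil\log_8\frac rd\Big\rceil,\qquad d_s=8^sd\quad(0\le s\le\ell).$$
We must show that $[\mathbf P_a]\le(\sqrt2+8\ell)\beta$.

**• Partitions:** Fix a level $s$ and let $t_0=T^*$. Given $t_i$, let $t_{i+1}$ be the largest $t<t_i$ with $\tau(t,t_i)>d_s$. If there is none, set $t_{i+1}=-1$ and stop. The blocks $\mathcal B_i=\{t_{i+1}+1,\dots,t_i\}$ partition $\{0,\dots,T^*\}$. For $a\in\mathcal B_i$, put $\pi_s(a)=t_i$. Then
$$\pi_s(a)\ge a,\qquad\tau(a,\pi_s(a))\le d_s.\tag{19}$$

If $i\ge1$ and $a\in\mathcal A\cap\mathcal B_i$, Lemma 2(i) gives $\tau(a,t_{i-1})\ge\tau(t_i,t_{i-1})>d_s$. By (6),
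$$\frac1{\Lambda_a}\le\frac{n_i}{(1-\delta)d_s},\qquad n_i:=t_{i-1}-t_{i+1}-1.\tag{20}$$
Telescoping shows that $\sum_{i\ge1}n_i\le2T^*$.

Since $d_\ell\ge r$, we have $\pi_\ell(a)=T^*$ and $\mathbf P_{\pi_\ell(a)}=\mathbf 0$. Therefore
$$\mathbf P_a=(\mathbf P_a-\mathbf P_{\pi_0(a)})+\sum_{s=0}^{\ell-1}(\mathbf P_{\pi_s(a)}-\mathbf P_{\pi_{s+1}(a)}).\tag{21}$$

**• The first term:** By (5), Lemma 2(ii), (19), and (8),
$$[\mathbf P_a-\mathbf P_{\pi_0(a)}]^2\le\frac{\delta^2}{1-\delta}\cdot2d\sum_{a\in\mathcal A}\frac1{\Lambda_a}\le2\beta^2.$$

**• The term at level $s$:** Both $\pi_s(a)$ and $\pi_{s+1}(a)$ are at least $a$. By (19) and Lemma 2(i) and (ii),
$$\|\mathbf P_{\pi_s(a)}-\mathbf P_{\pi_{s+1}(a)}\|_F^2\le2d_{s+1}=16d_s.$$
On the level-$s$ block $\mathcal B_0$, both maps equal $T^*$, so the difference vanishes.

Every other level-$s$ block meets at most two blocks of level $s+1$. Otherwise it would contain two consecutive level-$(s+1)$ endpoints $t'<t$. These satisfy $\tau(t',t)>d_{s+1}$ by construction, whereas Lemma 2(i) gives $\tau(t',t)\le d_s$.

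The difference thus takes at most two values on each $\mathcal B_i$. Because the sets $W_a$ are disjoint, we may apply (5) once for each value. With (20), this gives
$$[\mathbf P_{\pi_s(a)}-\mathbf P_{\pi_{s+1}(a)}]^2\le\sum_{i\ge1}2\cdot\frac{\delta^2}{1-\delta}\cdot16d_s\cdot\frac{n_i}{(1-\delta)d_s}\le64\beta^2.$$

The triangle inequality applied to (21) completes the proof. ∎
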